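\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title[Strongly maximal matchings and delta-matroids]{Strongly maximal matchings and delta-matroids of arbitrary cardinality}
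\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every graph has a strongly maximal matching by a theorem of Aharoni, whereas Hollom and Randall Shaw found a $3$-uniform hypergraph without one. We determine exactly for which classes of finite building blocks all hypergraphs glued from them have strongly maximal matchings. There is a single kind of obstacle, and it involves only three of the vertices used for gluing. In particular, for every such class the countable case implies the case of arbitrary cardinality. The main step is an optimality theorem for delta-matroids, which also extends the general factor problem of Lov\'asz to all infinite graphs. Its proof is in ZFC, uses elementary submodels, and treats regular and singular cardinals alike.
\end{abstract}
\maketitle

\section{Introduction}
Extending a theorem of matching theory to infinite graphs usually takes two separate arguments. The countable case rests on a single step that can be repeated without destroying a suitable invariant, as in the work of Podewski and Steffens \cite{PS,St}. The uncountable case requires control of limit stages. For bipartite graphs this was achieved by Aharoni, Nash-Williams and Shelah \cite{ANS} and Aharoni \cite{A84}, for general graphs by Aharoni \cite{A88}, and for Menger's theorem by Aharoni and Berger \cite{AB}. Soukup \cite{So} gave an abstract scheme for passing from countable to uncountable graphs along chains of elementary submodels. Jo\'o \cite{J} adapted it to the weaker form of reflection that occurs in matching theory, with an additional set-theoretic assumption above $\aleph_2$. These schemes take the reflection property as an input. They do not tell us which problems have an infinite version, or for which of them the countable case is already decisive.

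We study these questions for matchings in hypergraphs with finite edges. A matching $J$ is \emph{strongly maximal} if $|J'\setminus J|\le|J\setminus J'|$ for every matching $J'$. Aharoni showed that every graph has such a matching \cite{A88,A91} and asked about hypergraphs \cite[Problem 5.5]{A91}. Ahlswede and Khachatrian \cite{AK} gave a counterexample with edges of unbounded size. The conjecture for edges of bounded size \cite[Conjecture 1.4]{ABGS} was recently refuted by Hollom and Randall Shaw \cite{HR}, already for $3$-uniform hypergraphs.

Our aim is to locate the boundary between these positive and negative results. A \emph{gadget} is a hypergraph with some distinguished vertices, its terminals, and larger hypergraphs are glued from gadgets by identifying terminals. Graphs, for instance, are glued from single $2$-edges. We define a configuration on three terminals that we call a \emph{triad} (Definition \ref{def: triad}); the simplest example is a $3$-edge. We prove that every hypergraph glued from triad-free gadgets has a strongly maximal matching (Theorem \ref{thm: triad-free}). There is no bound on the number of gadgets or on the sizes of their edges, and the gadgets may be infinite if they are locally finite. The condition is exact (Theorem \ref{thm: dichotomy}). If a class $\Gamma$ of finite gadgets is closed under deleting terminals, then all hypergraphs glued from $\Gamma$ have strongly maximal matchings if and only if the countable ones do, and this happens if and only if no member of $\Gamma$ has a triad.

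Triad-free gadgets turn out to be described by the delta-matroids of Bouchet \cite{B}. Our main result (Theorem \ref{thm: main}) concerns a direct sum of arbitrarily many countable, topologically closed delta-matroids and an arbitrary partition of its ground set. It provides a transversal of the partition whose distance from the delta-matroid cannot be decreased by any finite change. Besides the results on hypergraphs, it yields an infinite version of the general factor problem of Lov\'asz \cite{L} and Cornu\'ejols \cite{C} (Corollary \ref{cor: factor}). In the finite setting, delta-matroids mark a similar boundary in Feder's work on constraint satisfaction \cite{F}. Kazda, Kolmogorov and Rol\'inek \cite{KKR} showed that not every even delta-matroid arises from perfect matchings in a graph.

The proof uses no min-max formula. We follow the outline of \cite{J}, from where we take the notions of intersectable and subtractable submodels. The main new point is that, for a suitable invariant, \emph{every} internally approachable submodel is subtractable (Proposition \ref{prop: subtractable}). We obtain this from a rank argument that develops the idea of popular vertices in \cite{ANS,A84,AB}. As a consequence, we need neither singular compactness nor any assumption beyond ZFC. Aharoni's theorem for graphs is not used and follows as a special case.

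Section \ref{sec: notation} fixes the notation and collects basic facts. The main result is proved in Section \ref{sec: main}. We apply it to hypergraphs in Section \ref{sec: hypergraphs} and to general factors in Section \ref{sec: factors}.

\section{Notation and basic facts}\label{sec: notation}
\subsection{Sets and patterns}
We write $\sd$ for symmetric difference and $X\sd e$ for $X\sd\{e\}$. The notation $\{e,f\}$ allows $e=f$. Sets $X$ and $Y$ are \emph{close} if $X\sd Y$ is finite, and then we put $[X:Y]:=|X\setminus Y|-|Y\setminus X|$. Note that $[X:Z]=[X:Y]+[Y:Z]$.

A \emph{pattern} on $E$ is a partial function from $E$ to $\{0,1\}$. Two patterns are \emph{compatible} if they agree where both are defined. A set $S\subseteq E$ \emph{extends} a pattern $p$ if its characteristic function does. We denote by $S[p]$ the set that extends $p$ and agrees with $S$ outside $\dom(p)$.

\subsection{Delta-matroids}
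A \emph{delta-matroid} on $E$ is a nonempty family $\cD$ of subsets of $E$ with the following property: whenever $X,Y\in\cD$ and $e\in X\sd Y$, there is an $f\in X\sd Y$ with $X\sd\{e,f\}\in\cD$. We refer to this as \emph{exchange from $X$ towards $Y$ at $e$}. We call $\cD$ \emph{closed} if it is closed, hence compact, in the product topology of $2^E$.

Each of the following operations turns (closed) delta-matroids into (closed) delta-matroids: twisting every member by a fixed set, i.e.\ $X\mapsto X\sd S$; taking the traces of the members on a fixed set; keeping the members that extend a given pattern, if there are any; and direct sum. The members of a direct sum are the unions of one member from each summand.

A member $F$ of $\cD$ is \emph{nearest} to $S\subseteq E$ if $S\sd F$ is minimal under inclusion. If $\cD$ is closed, then nearest members exist by Zorn's lemma.

\begin{fact}\label{fact: nearest}
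A member $F$ of a delta-matroid $\cD$ is nearest to $S$ if and only if $[S\sd F':S\sd F]\ge0$ for every $F'\in\cD$ close to $F$.
\end{fact}
\begin{proof}
By twisting we may assume $S=\emptyset$. If a member is properly contained in $F$, then exchange from $F$ towards it gives such a member close to $F$. Conversely, suppose that $[F':F]<0$ for some member $F'$ close to $F$, and choose it with $|F\sd F'|$ minimum. Exchange from $F'$ towards $F$ at an element of $F'\setminus F$ would contradict this choice. Hence $F'\subsetneq F$.
\end{proof}

\begin{fact}\label{fact: distance}
Let $\cD$ be a closed delta-matroid, let $S$ and $S'$ be close, and let $F$ be nearest to $S$. Then
\[ d(S',S):=\min\{[S'\sd F':S\sd F]:\ F'\in\cD\text{ is close to }F\} \]
exists and does not depend on $F$.
\end{fact}
\begin{proof}
By Fact \ref{fact: nearest} the numbers in question are at least $-|S\sd S'|$, and the minimum is attained exactly by those $F'$ that are nearest to $S'$. The minima therefore add up along a sequence of one-element changes, and we may assume $S'=S\sd e$. The minimum is then $-1$, $0$ or $1$. We show that it is $-1$ if and only if $e\in S\sd F_1$ for some $F_1$ nearest to $S$. By symmetry it is $1$ if and only if the same holds for $S'$, and neither condition mentions $F$.

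Assume $S=\emptyset$. The minimum is $-1$ exactly when some minimal member close to $F$ contains $e$. So let $F_1$ be any minimal member containing $e$, and suppose $e\notin F$. The family of sets that are disjoint from some member of $\cD$ has finite character by compactness. Its maximal members inside a finite set $Z$ have equal size, by Fact \ref{fact: nearest} applied to the traces on $Z$. Thus it is the family of independent sets of a finitary matroid, whose bases are the complements of the minimal members of $\cD$. Base exchange between $E\setminus F$ and $E\setminus F_1$ gives a minimal member $F\sd\{e,f\}$ containing $e$.
\end{proof}

The following properties are now immediate.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $d(S'',S)=d(S'',S')+d(S',S)$ and $|d(S',S)|\le|S\sd S'|$.
\item\label{D2} If $S\in\cD$, then $d(S',S)\ge0$.
\item\label{D3} In a direct sum, $d(S',S)$ is the sum of the values of $d$ at the traces of $S'$ and $S$ in the summands.
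\end{enumerate}

A pattern $p$ with domain $A$ is \emph{consistent} if some member of $\cD$ extends it. For any $p$, choose $F_0\in\cD$ such that the subset of $A$ on which $F_0$ disagrees with $p$ is minimal, and let
\[ \cD/p:=\{F\setminus A:\ F\in\cD,\ F\cap A=F_0\cap A\}. \]
If $p$ is consistent, then these $F$ are just the members extending $p$.

\begin{fact}\label{fact: minor}
If $S$ and $S'$ are close and extend $p$, then $d(S',S)$ equals $d(S'\setminus A,S\setminus A)$ computed in $\cD/p$, for every choice of $F_0$.
\end{fact}
\begin{proof}
If $F\cap A=F_0\cap A$ and $F\setminus A$ is nearest to $S\setminus A$ in $\cD/p$, then $F$ is nearest to $S$ in $\cD$. The same holds for $S'$.
\end{proof}

\subsection{Elementary submodels}
Fix an infinite cardinal $\Lambda$ and let $\theta:=(2^{2^\Lambda})^+$. By an \emph{elementary submodel} we mean an $M\prec H(\theta)$ with $\Lambda\in M$, $|M|\le\Lambda$ and $|M|\subseteq M$. We call $M$ \emph{approachable} if $M=\bigcup_{\eta<\xi}N_\eta$ for a limit ordinal $\xi$ and sets $N_\eta$ such that $\langle N_\zeta:\ \zeta<\eta\rangle\in M$ for all $\eta<\xi$. This is internal approachability in the sense of \cite{FMS}. Countable elementary submodels are approachable, since the $N_\eta$ can be taken to be singletons.

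\begin{fact}\label{fact: kappa}
Every elementary submodel $M$ contains an uncountable regular cardinal $\kappa$ with $|M|<\kappa\le\Lambda^+$ such that each $x\in M$ of size less than $\kappa$ is a subset of $M$.
\end{fact}
\begin{proof}
Let $\kappa$ be the least ordinal in $M$ that is not a subset of $M$. Then $|M|<\kappa\le\Lambda^+$. If $x\in M$ and $|x|<\kappa$, then $|x|\subseteq M$ and hence $x\subseteq M$. If $\kappa$ had a cofinal subset of size less than $\kappa$, then $M$ would contain one, and $\kappa\subseteq M$ would follow.
\end{proof}

\section{The main result}\label{sec: main}
\subsection{Preparations}
\begin{definition}
An \emph{instance} $G$ consists of a set $E$, a family $\cC$ of pairwise disjoint nonempty subsets of $E$ called \emph{classes}, a partition of $E$ into countable sets called \emph{blocks}, and a direct sum $\cD$ of closed delta-matroids on the blocks. If the classes cover $E$, then a \emph{transversal} is a subset of $E$ with exactly one element in each class.
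\end{definition}

\begin{theorem}\label{thm: main}
Every instance whose classes cover $E$ has a transversal $B$ and a set $F\in\cD$ such that
\[ [B'\sd F':B\sd F]\ge0 \]
for every transversal $B'$ close to $B$ and every $F'\in\cD$ close to $F$.
\end{theorem}

The proof occupies the rest of this section. We may assume that all ground sets are subsets of $\Lambda$. For a pattern $p$, let $G/p$ be the instance on $E\setminus\dom(p)$ formed by the classes disjoint from $\dom(p)$, the nonempty traces of the blocks, and $\cD/p$.

\begin{definition}[persistent]
A \emph{selection} is a pattern whose domain is a union of classes and which takes the value $1$ exactly once in each of them. A \emph{variant} of a selection $w$ is a selection with the same domain that differs from $w$ in finitely many places. If the domain of a pattern $p$ is disjoint from $\dom(w)$, then $w$ is \emph{persistent over $p$} if
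\[ d(S[w'],S)\ge0 \]
for every $S\subseteq E$ extending $p\cup w$ and every variant $w'$ of $w$. For $p=\emptyset$ we just say \emph{persistent}. An instance is \emph{loose} if its classes cover $E$ and it has no nonempty persistent selection.
\end{definition}

Thus a persistent selection is optimal whatever happens elsewhere. The notion is modelled on the persistency of Nemhauser and Trotter \cite{NT}, and it plays the role that waves have in \cite{AB}.

\begin{observation}\label{obs: union}
Let $\langle v_\alpha:\ \alpha<\gamma\rangle$ be pairwise compatible selections with domains disjoint from $\dom(p)$. Suppose that each $v_\alpha$ is persistent over some $q_\alpha\subseteq p\cup\bigcup_{\beta<\alpha}v_\beta$. Then $v:=\bigcup_{\alpha<\gamma}v_\alpha$ is persistent over $p$.
\end{observation}
\begin{proof}
Let $S$ extend $p\cup v$ and let $S'=S[v']\ne S$ for a variant $v'$. Take the least $\alpha$ such that $S'$ does not extend $v_\alpha$. Then $S'':=S'[v_\alpha]$ extends $q_\alpha\cup v_\alpha$, so $d(S',S'')\ge0$. The set $S''$ also arises from $S$ by a variant of $v$, and $|S\sd S''|<|S\sd S'|$. Induction and \ref{D1} give $d(S',S)\ge0$.
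\end{proof}

By Zorn's lemma, every selection persistent over $p$ therefore extends to a maximal one, say $w$. If $E\setminus\dom(p)$ is a union of classes, then $G/(p\cup w)$ is loose by Fact \ref{fact: minor} and Observation \ref{obs: union}.

\begin{proposition}\label{prop: loose}
Every loose instance has a transversal that belongs to $\cD$.
\end{proposition}

This implies Theorem \ref{thm: main}. Indeed, let $w$ be a maximal persistent selection of $G$ and apply the proposition to $G/w$. By \ref{D2}, the resulting transversal defines a persistent selection on the whole ground set of the loose instance $G/w$. So this ground set is empty, and $w$ is the characteristic function of a transversal $B$ of $G$. If $F$ is nearest to $B$, then $[B'\sd F':B\sd F]\ge d(B',B)\ge0$, as required.

We prove Proposition \ref{prop: loose} by subdividing with elementary submodels. Let $\Phi$ be the class of instances $G$ whose classes cover $E$ and which have a consistent selection $w$ with $G/w$ loose. Let $M$ be an elementary submodel and $G\in\Phi\cap M$. A block is either an element and a subset of $M$ or disjoint from $M$, and a class that is not an element of $M$ is disjoint from $M$. Let $G-M$ be the instance on $E\setminus M$ formed by the blocks and the classes that are not in $M$. Let $p_M$ be the constant $0$ pattern on the elements of $E\setminus M$ whose class in $G$ belongs to $M$, and put $G/M:=(G-M)/p_M$.

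\begin{definition}[cf.\ \cite{J}]
We call $M$ \emph{$G$-intersectable} if some $B\subseteq E\cap M$ has exactly one element in each class in $M$, and its trace on each block in $M$ belongs to the delta-matroid of that block. We call $M$ \emph{$G$-subtractable} if $p_M$ is consistent in $G-M$ and $G/M\in\Phi$. It is \emph{intersectable} (\emph{subtractable}) if this holds for all $G\in\Phi\cap M$.
\end{definition}

\subsection{Trapped holes and obstructions}
Let $\cB$ and $\cD$ be delta-matroids on $E$. A \emph{state} is a pair $\sigma=(B,F)\in\cB\times\cD$, and its \emph{holes} are the elements of $B\sd F$. Closeness and agreement of states refer to both coordinates. We compare the hole sets of close states by $[\,\cdot:\cdot\,]$.

A \emph{step} from a hole $e$ replaces one coordinate $X$ by $X\sd\{e,f\}$ so that the result is a state. It is \emph{neutral} if $f$ was not a hole, and then we say that the hole moves from $e$ to $f$. Neutral steps can be reversed, and all other steps decrease the number of holes. The \emph{orbit} of a hole $z$ of $\sigma$ consists of the pairs $(\sigma',e)$ such that $\sigma'$ arises by moving this hole to $e$ in finitely many neutral steps. The set of these positions $e$ is the \emph{range} of $z$. The hole $z$ is \emph{trapped} if for each $(\sigma',e)$ in its orbit every step from $e$ in $\sigma'$ is neutral. Such walks appear in \cite{KKR}, and the range of a trapped hole corresponds to a Hungarian tree of Edmonds \cite{E}.

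\begin{observation}\label{obs: robust}
Let $F\in\cD$ and $e\in Z\subseteq E$. Suppose that every $f$ with $F\sd\{e,f\}\in\cD$ lies in $Z\setminus\{e\}$. If $F'\in\cD$ agrees with $F$ on $Z$, then for all $f$ we have $F\sd\{e,f\}\in\cD$ if and only if $F'\sd\{e,f\}\in\cD$.
\end{observation}
\begin{proof}
Let $F'\sd\{e,f\}\in\cD$. Exchange from $F$ towards this set at $e$ gives an $f'\in F\sd F'\sd\{e,f\}$ with $F\sd\{e,f'\}\in\cD$. Since $f'\in Z\setminus\{e\}$, we have $f'=f$. In particular $F'$ satisfies the hypothesis as well, and the converse follows by symmetry.
\end{proof}

\begin{lemma}\label{lem: hungarian}
Let $z$ be a trapped hole of $\sigma$ with range $Z$. If some state close to $\sigma$ has fewer holes than $\sigma$, then there is such a state that agrees with $\sigma$ on $Z$.
\end{lemma}
\begin{proof}
Consider the triples $(\sigma_1,e,\tau)$ where $(\sigma_1,e)$ is in the orbit of $z$ and $\tau$ is close to $\sigma$ with fewer holes. The distance of $\sigma_1$ and $\tau$ is the total size of their two coordinatewise symmetric differences. Call a triple \emph{tight} if this distance is minimum.

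If $\sigma_1$ and $\tau$ disagree at $e$, then exchange from $\sigma_1$ towards $\tau$ at $e$ is a step. It is neutral, so it gives a triple with distance smaller by $2$. Hence the states of a tight triple agree at $e$, and $e$ is a hole of both.

Take a tight triple and any step $X\mapsto X\sd\{e,f\}$ from $e$ in $\sigma_1$. Let $Y$ be the corresponding coordinate of $\tau$. Exchange from $Y$ towards $X\sd\{e,f\}$ at $e$ gives a step $Y\mapsto Y\sd\{e,f'\}$ with $f'\in X\sd Y\sd\{e,f\}$. The resulting state $\tau'$ has no more holes than $\tau$, and it disagrees with $\sigma_1$ at $e$. If $f'=e$ or $f'\in X\sd Y$, then the distance has grown by at most $1$, and the previous paragraph contradicts tightness. Thus $f'=f$. Making the same step in both states gives a tight triple with the same two symmetric differences.

It follows that every member of the orbit lies in a tight triple with these symmetric differences, so they are disjoint from $Z$. The triple belonging to $(\sigma,z)$ provides the desired state.
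\end{proof}

We return to instances. If $B$ extends a selection $w$, then the sets $B[w']$, where $w'$ is a variant of $w$, form a delta-matroid $\cB(B,w)$. A step in this coordinate replaces the chosen element of one class in $\dom(w)$ by another element of that class.

\begin{definition}[obstruction]
An \emph{obstruction} is a pair $(v,q)$ of a selection and a pattern, with disjoint domains that are not both empty, such that:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $v$ is persistent over $q$;
\item\label{O2} for each $e\in\dom(q)$ there is a variant $v^e$ of $v$ with $d(S[v^e]\sd e,S)\le-1$ for every $S$ extending $v\cup q$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs: one switch}
Let $(v,q)$ be an obstruction, let $e\in\dom(q)$ and let $S$ extend $v\cup q$. Then $d(S[v']\sd f,S[v^e]\sd e)\ge0$ for every variant $v'$ of $v$ and every $f\in E$.
\end{observation}
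\begin{proof}
By \ref{O1} and \ref{D1} we have $d(S[v']\sd f,S)\ge-1$. Now use \ref{O2}.
\end{proof}

\begin{lemma}\label{lem: trapped}
Let $p$ be a pattern and $w$ a selection with disjoint domains, let $B$ extend $p\cup w$, and let $F\in\cD$. Suppose that the state $(B,F)\in\cB(B,w)\times\cD$ has a trapped hole $z$ with range $Z\subseteq\dom(p\cup w)$. Then there is an obstruction $(v,q)$ with $v\subseteq w$ and $q\subseteq p$.
\end{lemma}
\begin{proof}
Let $v$ be the restriction of $w$ to the classes meeting $Z$, and let $q$ be the restriction of $p$ to $Z$. When the hole first visits a class in $\dom(v)$, it is either at the element chosen by $v$ or can move there. Hence every element chosen by $v$ is in $Z$.

Let $S$ extend $v\cup q$. Among the members of $\cD$ that agree with $F$ on $Z$, let $F_S$ be nearest to $S$. Consider the state $(S,F_S)\in\cB(S,v)\times\cD$. By Observation \ref{obs: robust}, the hole $z$ has the same sequences of steps here as in $(B,F)$. In particular it is trapped with range $Z$.

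No state close to $(S,F_S)$ has fewer holes. Otherwise Lemma \ref{lem: hungarian} gives such a state agreeing with $(S,F_S)$ on $Z$. Its first coordinate contains all elements chosen by $v$ and so equals $S$. By Fact \ref{fact: nearest}, its second coordinate then contradicts the choice of $F_S$. Consequently $F_S$ is nearest to $S$ in $\cD$, and $d(S[v'],S)\ge0$ for all variants $v'$. This proves \ref{O1}.

For $e\in\dom(q)$, fix a sequence of steps moving the hole to $e$. It turns $v$ into a variant $v^e$ that does not depend on $S$, and it turns $(S,F_S)$ into a state $(S[v^e],F')$ with equally many holes. One of them is $e$. Thus $[(S[v^e]\sd e)\sd F':S\sd F_S]=-1$, which proves \ref{O2}.
\end{proof}

\begin{corollary}\label{cor: inconsistent}
If $w$ is persistent over $p$ and $p\cup w$ is not consistent, then there is an obstruction $(v,q)$ with $v\subseteq w$ and $q\subseteq p$.
\end{corollary}
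\begin{proof}
Put $A:=\dom(p\cup w)$ and choose $F\in\cD$ whose disagreement with $p\cup w$ is minimal. Then $F$ is nearest to $B:=F[p\cup w]$. The state $(B,F)\in\cB(B,w)\times\cD$ has a hole $z$, and all its holes lie in $A$. By Lemma \ref{lem: trapped} it suffices to show that $z$ is trapped with range inside $A$.

Otherwise some neutral steps inside $A$ can be followed by a step that is not neutral or moves the hole out of $A$. The resulting state $(B',F')$ has fewer holes in $A$. Let
\[ S:=(B\cap A)\cup(F'\setminus A)\quad\text{and}\quad S':=(B'\cap A)\cup(F'\setminus A). \]
Then $d(S',B)\le[S'\sd F':B\sd F]\le-1$. On the other hand, Fact \ref{fact: minor} with $F_0=F$ and \ref{D2} give $d(S,B)\ge0$. Hence $d(S',S)\le-1$, contrary to the persistence of $w$.
\end{proof}

\subsection{Countable elementary submodels are intersectable}
\begin{lemma}\label{lem: step}
If $G$ is loose and $C$ is a class, then there is a consistent selection $u$ with $C\subseteq\dom(u)$ such that $G/u$ is loose.
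\end{lemma}
\begin{proof}
Let $p$ be constant $0$ on $C$ and let $w$ be a maximal selection persistent over $p$. Then $G_1:=G/(p\cup w)$ is loose. We claim that $p\cup w$ is consistent. If not, take an obstruction $(v,q)$ from Corollary \ref{cor: inconsistent}. If $q=\emptyset$, then $v$ is nonempty and persistent. If $e\in\dom(q)$, then $v^e$ together with the choice of $e$ from $C$ is persistent by Observation \ref{obs: one switch}. Both cases contradict the looseness of $G$.

Put $A:=\dom(p\cup w)$. Take $F\in\cD$ extending $p\cup w$ and any $z\in C$. The set $B:=F\sd z$ extends a selection $w_0$ with domain $A$, and $z$ is the only hole of $(B,F)\in\cB(B,w_0)\times\cD$. It cannot be trapped with range inside $A$, since Lemma \ref{lem: trapped} would then give an obstruction $(v,\emptyset)$. So there is a shortest sequence of neutral steps leading to a state $(B',F')$ whose hole $e$ admits a step with $f=e$ or $f\notin A$. Here $e\in A$, and this last step must be in the second coordinate. Let $u_0$ be the selection with domain $A$ that $B'$ extends. It is consistent, because $F'\sd\{e,f\}$ extends it.

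Let $p'$ be the pattern with domain $A$ that $F'$ extends; it differs from $u_0$ only at $e$. We claim that $G/p'=G_1$. Consider a step $X\mapsto X\sd\{a,b\}$ of our sequence that moves the hole from $a$ to $b$ in the second coordinate. Since the sequence is shortest, Observation \ref{obs: robust} applies to $X$ and $a$ with $Z=A$. It also applies to $X\sd\{a,b\}$ and $b$, because $X\sd a\notin\cD$ and $X\sd\{a,b\}\sd\{b,c\}=X\sd\{a,c\}\notin\cD$ for $c\notin A$. Thus twisting by $\{a,b\}$ is a bijection from the members of $\cD$ that agree with $X$ on $A$ to those that agree with $X\sd\{a,b\}$ on $A$. The claim follows.

Let $u_1$ be a maximal persistent selection of $G/u_0$. It remains to show that $u:=u_0\cup u_1$ is consistent. Let $G'$ arise from $G$ by dividing by the restriction of $u_0$ to $A\setminus\{e\}$, and let $p''$ be the restriction of $u_0$ to $\{e\}$. Then $G'/p''=G/u_0$, while fixing the opposite value at $e$ in $G'$ gives $G_1$. If $u$ is not consistent, then Corollary \ref{cor: inconsistent} gives an obstruction $(v,q)$ in $G'$ with $v\subseteq u_1$ and $q\subseteq p''$. If $q=\emptyset$, then $v$ is a nonempty persistent selection of $G_1$. If $q=p''$, then $v\ne\emptyset$, since otherwise \ref{O2} and \ref{D2} would contradict the consistency of $p''$. In this case $v^e$ is persistent in $G_1$ by Observation \ref{obs: one switch} with $f=e$. Both cases contradict the looseness of $G_1$.
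\end{proof}

\begin{corollary}\label{cor: countable}
Every countable elementary submodel $M$ is intersectable.
\end{corollary}
\begin{proof}
Let $G\in\Phi\cap M$. By Lemma \ref{lem: step} and elementarity, there are consistent selections $u_0\subseteq u_1\subseteq\cdots$, each an element of $M$, such that every $G/u_n$ is loose and every class in $M$ is contained in some $\dom(u_n)$. Let $B$ consist of the elements that they choose from the classes in $M$. Then $B\subseteq M$. If a block is in $M$, then each finite subset of it lies in some $\dom(u_n)$, and so $B$ agrees there with a member of $\cD$. The delta-matroid of the block is closed, so it contains the trace of $B$.
\end{proof}

\subsection{Approachable elementary submodels are subtractable}
Fix a loose instance $G$ and an uncountable regular cardinal $\kappa$. An obstruction $(v,q)$ is \emph{small} if $q$ is constant $0$ and $\dom(q)$ meets fewer than $\kappa$ classes. We call these classes its \emph{exits}. They are disjoint from $\dom(v)$, whose size is not restricted.

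A \emph{condition} is a pair $c=(Y,\cO)$, where $Y$ is a set of fewer than $\kappa$ classes and blocks, and $\cO$ is a set of fewer than $\kappa$ small obstructions whose selections are pairwise compatible. Conditions are ordered by coordinatewise inclusion, and the union of a chain of fewer than $\kappa$ conditions is a condition. A small obstruction $o=(v,q)$ is \emph{admissible} for $c$ if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} no class in $Y$ meets $\dom(v)$, and no block in $Y$ meets $\dom(v\cup q)$;
\item\label{A2} $v\cup q$ is compatible with the selection of each member of $\cO$.
\end{enumerate}
In this case we also call the pair $(c,o)$ admissible. For a set $\cS$ of admissible pairs, say that a class $C$ \emph{occurs in $\cS$ above $c$} if $C$ is an exit of $o'$ for some $(c',o')\in\cS$ with $c'\ge c$. Let $\cS'$ consist of those $(c,o)\in\cS$ for which every exit of $o$ occurs in $\cS$ above every condition $c'\ge c$.

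\begin{lemma}\label{lem: popular}
If $\cS'=\cS$, then $\cS=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $(c_0,o_0)\in\cS$. We are going to serve every exit by an obstruction of its own and obtain a nonempty persistent selection.

We construct pairs $(c_\alpha,o_\alpha)\in\cS$ with $o_\alpha=(v_\alpha,q_\alpha)$ by recursion. For $\alpha>0$ we also choose a class $C_\alpha$ and a finite set $D_\alpha$. At stage $\alpha>0$, let $C_\alpha$ be an exit of an earlier $o_\beta$ that has not been chosen yet. Take the union of the earlier conditions, and add all earlier $o_\beta$, their exits, and the blocks meeting the earlier $D_\beta$. By \ref{A2} this is a condition. Since $\cS'=\cS$, there is a pair $(c_\alpha,o_\alpha)\in\cS$ with $c_\alpha$ above it such that $C_\alpha$ is an exit of $o_\alpha$. Pick $e\in C_\alpha\cap\dom(q_\alpha)$, and let $D_\alpha$ consist of $e$ and the elements where $v_\alpha$ and $v_\alpha^e$ differ. We proceed in $\omega$ rounds, each of which handles the exits that appeared in the previous one. Every round has fewer than $\kappa$ stages. So the recursion has length less than $\kappa$, and in the end every exit of every $o_\alpha$ has been chosen.

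The selections $v_\alpha$ are pairwise compatible; let $v$ be their union. Let $K$ be the set of those $\alpha>0$ for which $C_\alpha$ is disjoint from $\dom(v)$, and let $p$ be constant $0$ on $\bigcup_{\alpha\in K}C_\alpha$. An exit of $o_\alpha$ lies either in $\dom(p)$ or in some $\dom(v_\beta)$. In the latter case $\beta<\alpha$ by \ref{A1}, and $q_\alpha$ is compatible with $v_\beta$ by \ref{A2}. Hence $q_\alpha\subseteq p\cup\bigcup_{\beta<\alpha}v_\beta$. By Observation \ref{obs: union}, $v$ is persistent over $p$.

By \ref{A1}, no block meets two of the sets $D_\alpha$. If $D_\alpha$ meets a class in $\dom(v)$, then it contains the element chosen there by $v$. Therefore no class meets two of the $D_\alpha$ with $\alpha\in K$. Switching the values of $v\cup p$ on $\bigcup_{\alpha\in K}D_\alpha$ thus gives a selection $u$. It is nonempty because $v_0\cup q_0\subseteq v\cup p$.

We show that $u$ is persistent. Let $T$ extend $u$ and let $T'=T[u']$ for a variant $u'$. Let $K_0$ be the finite set of those $\alpha\in K$ for which some block meets both $D_\alpha$ and $T\sd T'$. Put
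\[ D:=\bigcup_{\alpha\in K\setminus K_0}D_\alpha\quad\text{and}\quad S:=T\sd\bigcup_{\alpha\in K}D_\alpha. \]
Then $S$ extends $v\cup p$, and hence every $v_\alpha\cup q_\alpha$. By \ref{D3} and \ref{O2},
\[ d(T\sd D,S)=\sum_{\alpha\in K_0}d(S\sd D_\alpha,S)\le-|K_0|. \]
If a class meets $D$, then its element in $T$ belongs to $D$, so $T$ and $T'$ agree on that class. It follows that $T'\sd D$ arises from $S$ by replacing $v$ with a variant and adding one element of $C_\alpha$ for each $\alpha\in K_0$. Since $v$ is persistent over $p$, \ref{D1} gives $d(T'\sd D,S)\ge-|K_0|$. Finally, $D$ avoids the blocks on which $T$ and $T'$ differ, and so
\[ d(T',T)=d(T'\sd D,T\sd D)\ge0. \]
This contradicts the looseness of $G$.
\end{proof}

\begin{lemma}\label{lem: settle}
There is a relation ``$c$ settles $C$'' between conditions and classes with the following properties.
\begin{enumerate}[label=(\roman*)]
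\item\label{settle up} If $c$ settles $C$, then so does every $c'\ge c$.
\item\label{settle dense} For every condition $c$ and every set of fewer than $\kappa$ classes, some $c'\ge c$ settles all of them.
\item\label{settle exit} Every obstruction admissible for $c$ has an exit that $c$ does not settle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cS_0$ be the set of all admissible pairs, let $\cS_{\xi+1}:=\cS_\xi'$, and take intersections at limits. By Lemma \ref{lem: popular} this sequence reaches $\emptyset$. Let $r(c,C)$ be the least $\xi$ such that $C$ does not occur in $\cS_\xi$ above $c$. This ordinal does not increase when $c$ grows. Say that $c$ settles $C$ if $r(c',C)=r(c,C)$ for all $c'\ge c$. Then \ref{settle up} is clear. A single class can be settled by minimising $r$, and \ref{settle dense} follows by taking unions of chains.

For \ref{settle exit}, let $(c,o)\in\cS_\xi\setminus\cS_{\xi+1}$. Then $o$ has an exit $C$ that does not occur in $\cS_\xi$ above some $c'\ge c$. Hence $r(c',C)\le\xi<r(c,C)$.
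\end{proof}

\begin{proposition}\label{prop: subtractable}
Every approachable elementary submodel $M$ is subtractable.
\end{proposition}
\begin{proof}
Suppose first that $G\in M$ is loose. Take $\kappa$ from Fact \ref{fact: kappa}. By elementarity, $M$ contains a relation as in Lemma \ref{lem: settle} and a function that chooses the conditions in \ref{settle dense}. Let $\langle N_\eta:\ \eta<\xi\rangle$ witness approachability. Note that $\xi\subseteq M$, so $\xi<\kappa$. Start with $c_0:=(\emptyset,\emptyset)$, let $c_{\eta+1}$ be the chosen extension of $c_\eta$ that settles the classes in $N_\eta$, and take unions at limits. For $\eta<\xi$ the condition $c_\eta$ is definable from elements of $M$, so both of its coordinates are subsets of $M$. Thus $c_\xi=(Y,\cO)$ satisfies $Y\cup\cO\subseteq M$ and settles every class in $M$.

For $(v,q)\in\cO$, let $v^-$ be the restriction of $v$ to the classes not in $M$. We claim that $v^-$ is persistent over $p_M$ in $G-M$. Let $S\subseteq E\setminus M$ extend $p_M\cup v^-$, and add to $S$ the elements that $v$ chooses from classes in $M$. These elements are in $M$. The exits of $(v,q)$ are in $M$ as well, by the choice of $\kappa$, so the enlarged set extends $v\cup q$. The claim follows from \ref{O1} and \ref{D3}.

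By Observation \ref{obs: union}, there is a maximal selection $w$ of $G-M$ that is persistent over $p_M$ and contains all these $v^-$. The instance $(G-M)/(p_M\cup w)$ is loose, so it suffices to show that $p_M\cup w$ is consistent. Otherwise Corollary \ref{cor: inconsistent} gives an obstruction $(v^*,q^*)$ of $G-M$ with $v^*\subseteq w$ and $q^*\subseteq p_M$. By \ref{D3} it is an obstruction of $G$. Its exits are in $M$, so it is small. It satisfies \ref{A1} for $c_\xi$ because $Y\subseteq M$. It satisfies \ref{A2} because for $(v,q)\in\cO$ the restriction of $v$ to $E\setminus M$ is contained in $p_M\cup w$. So it is admissible for $c_\xi$ although all its exits are settled, contrary to Lemma \ref{lem: settle}\ref{settle exit}.

Now let $G\in\Phi\cap M$ be arbitrary. Take a consistent selection $w_0\in M$ such that $G':=G/w_0$ is loose. The restriction of $w_0$ to $E\setminus M$ consists of $w_0^-$ and a part of $p_M$, and dividing $G-M$ by it gives $G'-M$. Hence, if $w$ is the selection found above for $G'$, then $p_M\cup w_0^-\cup w$ is consistent in $G-M$, and dividing by it gives the same loose instance as before.
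\end{proof}

\subsection{The existence of intersectable elementary submodels}
\begin{proposition}\label{prop: exist}
For every infinite cardinal $\lambda\le\Lambda$ and every $x\in H(\theta)$ there is an approachable and intersectable elementary submodel of size $\lambda$ that contains $x$.
\end{proposition}
\begin{proof}
We use induction on $\lambda$. For $\lambda=\aleph_0$ we apply Corollary \ref{cor: countable}. For $\lambda>\aleph_0$, build an increasing, continuous chain $\langle M_\alpha:\ \alpha<\lambda\rangle$ as follows. Let $M_0$ be countable with $x\in M_0$. Let $M_{\alpha+1}$ be an approachable and intersectable elementary submodel of size $|\alpha|+\aleph_0$ containing $\langle M_\beta:\ \beta\le\alpha\rangle$. For limit $\alpha$ we have $\alpha\subseteq M_\alpha$ and $|M_\alpha|=|\alpha|$, and the chain itself shows that $M_\alpha$ is approachable. Likewise $M:=\bigcup_{\alpha<\lambda}M_\alpha$ is an approachable elementary submodel of size $\lambda$. By Proposition \ref{prop: subtractable}, every $M_\alpha$ is subtractable.

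Let $G\in\Phi\cap M$, and take a successor ordinal $\beta$ with $G\in M_\beta$. Let $B$ witness that $M_\beta$ is $G$-intersectable. For $\beta\le\alpha<\lambda$ we have $G/M_\alpha\in\Phi\cap M_{\alpha+1}$, so some $B_\alpha$ witnesses that $M_{\alpha+1}$ is $(G/M_\alpha)$-intersectable. The set $B_\alpha$ consists of one element from each class in $M_{\alpha+1}\setminus M_\alpha$. It meets only blocks in $M_{\alpha+1}\setminus M_\alpha$. Since $p_{M_\alpha}$ is consistent and constant $0$, the trace of $B_\alpha$ on each such block belongs to the delta-matroid of that block in $G$. Therefore $B\cup\bigcup_{\beta\le\alpha<\lambda}B_\alpha$ witnesses that $M$ is $G$-intersectable.
\end{proof}

Given a loose instance $G$, apply Proposition \ref{prop: exist} with $\lambda=\Lambda$ and $x=G$. Then $E\subseteq M$, so all classes and blocks are in $M$, and $G$-intersectability provides a transversal in $\cD$. This proves Proposition \ref{prop: loose} and with it Theorem \ref{thm: main}. \qed

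\section{Strongly maximal matchings in hypergraphs}\label{sec: hypergraphs}
All edges are finite and nonempty, and parallel edges are allowed. A matching $J$ is strongly maximal if and only if $[J':J]\le0$ for every matching $J'$ close to it. Indeed, suppose that $|J'\setminus J|>|J\setminus J'|$. If $J\setminus J'$ is finite, then a finite part of $J'\setminus J$ already gives an improvement. If it is infinite, then some edge of $J'$ is disjoint from all edges of $J$.

A \emph{gadget} is a countable hypergraph with finite degrees and a distinguished set of vertices called \emph{terminals}. A hypergraph is \emph{glued} from a family of disjoint gadgets if it arises by partitioning their terminals into classes, no two vertices of an edge being in the same class, and identifying each class to one vertex. Its matchings correspond to the families of matchings in the gadgets that together use at most one terminal from each class.

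\begin{definition}[triad]\label{def: triad}
For a finite gadget with terminal set $U$ and for $S\subseteq U$, let $g(S)$ be the largest size of a matching that uses no terminal outside $S$, and let $h(S):=|S|-2g(S)$. Thus $h(S\sd a)=h(S)\pm1$ for every terminal $a$. A \emph{triad} consists of a set $S\subseteq U$ and distinct $a,b,c\in U$ such that switching any one of $a,b,c$ increases $h$, both at $S$ and at $S\sd\{a,b,c\}$. A gadget is \emph{triad-free} if it is the union of an increasing sequence of finite subgadgets, with the inherited terminals, that have no triad.
\end{definition}

A single edge consisting of three terminals has a triad with $S=\emptyset$. Gadgets with at most two terminals are triad-free.

\begin{theorem}\label{thm: triad-free}
Every hypergraph glued from triad-free gadgets has a strongly maximal matching.
\end{theorem}

\begin{theorem}\label{thm: dichotomy}
Let $\Gamma$ be a class of finite gadgets that is closed under deleting a terminal together with its edges. Then the following are equivalent.
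\begin{enumerate}[label=(\Roman*)]
\item\label{all} Every hypergraph glued from copies of members of $\Gamma$ has a strongly maximal matching.
\item\label{ctbl} Every countable such hypergraph has a strongly maximal matching.
\item\label{notriad} No member of $\Gamma$ has a triad.
\end{enumerate}
\end{theorem}

Every hypergraph with finite edges is glued from gadgets: split each vertex of infinite degree into terminals of degree one and take the components. So by Theorem \ref{thm: triad-free}, whenever a hypergraph of any cardinality has no strongly maximal matching, a finite part of one of these components has a triad.

\subsection{Triad-free gadgets}
\begin{lemma}\label{lem: triad}
Let $U$ be finite, and let $h$ be an integer function on its subsets that satisfies $h(S\sd a)=h(S)\pm1$ and has no triad. Then the local minima of $h$ form a delta-matroid $\cD$, and $h(S)=\min h+\min_{F\in\cD}|S\sd F|$ for all $S$.
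\end{lemma}
\begin{proof}
If $X$ is a local minimum and $h(X\sd\{a,b\})=h(X)$ for distinct $a,b$, then $X\sd\{a,b\}$ is a local minimum too. Indeed, if $h(X\sd\{a,b,c\})=h(X)-1$ for a third element $c$, then $X$ and $a,b,c$ form a triad. So it suffices to show that for local minima $X,Y$ and $a\in X\sd Y$ there is a $b\in X\sd Y$ with $b\ne a$ and $h(X\sd\{a,b\})=h(X)$. This gives the exchange axiom and shows that $h$ is constant on $\cD$. The formula then follows by descending from $S$ to a local minimum.

We use induction on $|U|$. By twisting and adding a constant we may assume $X=\emptyset$ and $h(\emptyset)=0$. We write $+$ and $-$ for adding and removing elements. Suppose that $h(\{a,b\})=2$ for all $b\in Y-a$. Since $h(Y)<h(Y-a)$, there is a minimal $Z\subseteq Y-a$ with $h(Z+a)<h(Z)$, and it is nonempty. Put $m:=h(Z+a)$. Minimality forces $h(Z-b)=m$ and $h(Z-b+a)=m+1$ for $b\in Z$. If $h(Z-b-c)=m-1$ for distinct $b,c\in Z$, then $Z-b-c$ and $a,b,c$ form a triad. Hence $Z-b$ is a local minimum of $h$ on the subsets of $Z$. So is $\emptyset$, and induction gives $m=0$. But then the function $W\mapsto h(W+a)$ on the subsets of $Z$ has local minima $Z$ and $\emptyset$ with values $0$ and $1$, contrary to the induction hypothesis.
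\end{proof}

Conversely, every finite delta-matroid $\cD$ on $U$ whose members have sizes of equal parity arises from a gadget in this way. For each $X\in\cD$ take one edge at each terminal of $X$ and $|U|-\lfloor|X|/2\rfloor$ edges without terminals, all pairwise disjoint. Then use new vertices to make any two edges belonging to different members of $\cD$ meet.

\begin{proof}[Proof of Theorem \ref{thm: triad-free}]
Fix a nonprincipal ultrafilter on $\omega$. The phrase ``almost all'' refers to it, and $\lim_nX_n$ is the set of elements that lie in almost all $X_n$. Consider a gadget $H=\bigcup_nH_n$ with terminal set $U=\bigcup_nU_n$, where the $H_n$ are as in Definition \ref{def: triad}. Let $h_n$ be the function of $H_n$ and let $\cD_n$ be its delta-matroid from Lemma \ref{lem: triad}. Put
\[ \cD_H:=\{\lim\nolimits_nX_n:\ X_n\in\cD_n\text{ for all }n\}. \]
This is a delta-matroid, because $\lim_n(X_n\sd\{e,f_n\})=(\lim_nX_n)\sd\{e,f\}$, where $f$ is the common value of almost all $f_n$ if there is one, and $f=e$ otherwise. It is closed: a set $X$ in its closure equals $\lim_nX_n$, where $X_n\in\cD_n$ agrees with $X$ on $U_k$ for the largest possible $k\le n$.

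Form the instance whose ground set consists of all terminals, whose classes are those of the gluing, and whose blocks are the nonempty terminal sets of the gadgets with the delta-matroids $\cD_H$. Take $B$ and $F$ from Theorem \ref{thm: main}. When we work inside one gadget $H$, we use the same letters for traces on $U$. Write $F=\lim_nF_n$ with $F_n\in\cD_n$. For $k\le n$, let $J_{k,n}$ be a largest matching of $H_n$ that uses no terminal outside
\[ S_{k,n}:=(B\cap U_k)\cup(F_n\setminus U_k). \]
Then $J_H:=\lim_k\lim_nJ_{k,n}$ is a matching of $H$ that uses no terminal outside $B$. The union $J$ of all $J_H$ is therefore a matching of the glued hypergraph.

Let $J'$ be a matching close to $J$, with parts $J'_H$. There is a transversal $B'$ close to $B$ that contains all terminals used by $J'$. We claim that in each gadget $H$ there is an $F'\in\cD_H$ close to $F$ with
\begin{equation}\label{eq: gadget}
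[B'\sd F':B\sd F]\le\delta:=[B':B]-2[J'_H:J_H].
\end{equation}
In all but finitely many gadgets we can take $F'=F$. The terms $[B':B]$ sum to $0$ over the gadgets. So \eqref{eq: gadget} and the choice of $B$ and $F$ give $[J':J]\le0$, as required.

To prove the claim, note that only finitely many edges of $H$ meet $B\sd B'$ or an edge of $J_H\sd J'_H$. Choose $k$ such that $U_k$ contains $B\sd B'$ and all terminals of these edges, and such that $J_{k,n}$ agrees with $J_H$ on these edges for almost all $n$. Then, for almost all $n$, the set $J_{k,n}\sd J_H\sd J'_H$ is a matching of $H_n$ that uses no terminal outside $S'_n:=(B'\cap U_k)\cup(F_n\setminus U_k)$. Hence $h_n(S'_n)\le h_n(S_{k,n})+\delta$. Moreover, $|S_{k,n}\sd F_n|$ equals $m:=|(B\sd F)\cap U_k|$ for almost all $n$. For these $n$, Lemma \ref{lem: triad} gives $F'_n\in\cD_n$ with $|S'_n\sd F'_n|\le m+\delta$. The limit $F'$ of these sets satisfies
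\[ |(B'\sd F')\cap U_k|+|(F\sd F')\setminus U_k|\le m+\delta. \]
Thus $F'$ is close to $F$ and \eqref{eq: gadget} holds.
\end{proof}

\subsection{Gadgets with a triad}
We use the theorem of Hollom and Randall Shaw \cite{HR} that there is a countable $3$-uniform hypergraph $H^*$ without a strongly maximal matching. The replacement argument at the end of the following proof is also theirs.

\begin{proof}[Proof of Theorem \ref{thm: dichotomy}]
Theorem \ref{thm: triad-free} shows that \ref{notriad} implies \ref{all}, which implies \ref{ctbl}. Suppose that a member of $\Gamma$ has a triad $S,a,b,c$. We build new gadgets by gluing, by deleting terminals, and by \emph{demoting} terminals to ordinary vertices. Anything glued from the new gadgets is also glued from $\Gamma$. Say that a gadget with $k$ terminals \emph{imitates a $k$-edge} if $g$ is constant on the proper subsets of its terminal set and larger by one on the whole set.

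Delete the terminals outside $S\cup\{a,b,c\}$ and demote those in $S\setminus\{a,b,c\}$. In the resulting gadget $P$, the function $h$ has two complementary local minima $X,Y\subseteq\{a,b,c\}$. Their neighbours have the values $h(X)+1$ and $h(Y)+1$ respectively, and some neighbour of $X$ is adjacent to a neighbour of $Y$. So we may assume $h(Y)=h(X)+1$. Then
\begin{equation}\label{eq: cube}
h(X\sd Z)-h(X)=0,1,2,1\quad\text{for}\quad|Z|=0,1,2,3.
\end{equation}
Two of $a,b,c$ are both inside or both outside $Y$. Demote the third if it is in $Y$, and delete it otherwise. By \eqref{eq: cube} this gives a gadget $Q$ that imitates a $2$-edge.

Identify a terminal $x$ of $P$ with one terminal of a copy of $Q$, demote it, and let the other terminal of $Q$ take over the name $x$. For $Z$ not containing $x$, the new values of $g$ at $Z$ and $Z\cup\{x\}$ are $g(Z\cup\{x\})$ and $g(Z)+1$, up to a common additive constant. So, up to a constant, the new function $h$ is $Z\mapsto h(Z\sd x)$. Doing this for all $x\in X$ gives a gadget $R$ that satisfies \eqref{eq: cube} with $X=\emptyset$. This means that $R$ imitates a $3$-edge. Let $m$ be its value $g(\emptyset)$.

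Replace each edge of $H^*$ by a copy of $R$, and suppose that the resulting countable hypergraph has a strongly maximal matching $J$. Every copy has a matching of size $m$ without terminals, so $J$ has $m$ or $m+1$ edges in it. In the latter case $J$ uses all three terminals there. The copies of the latter kind therefore define a matching $I$ of $H^*$. Take a matching $I'$ of $H^*$ close to $I$ with $[I':I]>0$. In the copies belonging to $I'\setminus I$, replace $J$ by a matching of size $m+1$. Use a matching of size $m$ without terminals in the copies belonging to $I\setminus I'$, and in the finitely many further copies in which $J$ uses a vertex of an edge of $I'\setminus I$. None of these further copies belongs to $I$. We obtain a matching $J'$ with $[J':J]=[I':I]>0$, a contradiction. Thus \ref{ctbl} fails.
\end{proof}

\section{General factors}\label{sec: factors}
Theorem \ref{thm: main} also covers delta-matroids with members of both parities. These occur in the general factor problem \cite{L,C}, where the degrees of a subgraph should be as near as possible to prescribed lists.

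\begin{corollary}\label{cor: factor}
For each vertex $x$ of a graph of arbitrary cardinality, let $L_x$ be a finite nonempty set of natural numbers whose consecutive elements differ by at most $2$. Put $\delta_x(n):=\min_{l\in L_x}|n-l|$. Then there is an edge set $J$ with finite degrees such that
\[ \sum_x\bigl(\delta_x(\deg_{J'}x)-\delta_x(\deg_Jx)\bigr)\ge0 \]
for every edge set $J'$ close to $J$.
\end{corollary}
\begin{proof}
Give each vertex $x$ exactly $\max L_x$ classes. Each of them consists of an \emph{idle} element and one element for every edge at $x$. The elements belonging to an edge form a block, whose delta-matroid consists of $\emptyset$ and the pairs with one element at each end of the edge. The idle elements at $x$ form a block, whose delta-matroid consists of the sets $X$ with $\max L_x-|X|\in L_x$. Here the exchange axiom follows from the assumption on $L_x$. Empty blocks are omitted.

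For a transversal $B$, let $J(B)$ be the set of edges that have an element of $B$ at both ends, and let $t_x$ be the number of non-idle elements of $B$ at $x$. The distance of $B$ from the delta-matroid of $x$ is $\delta_x(t_x)$. Its distance from the delta-matroid of an edge is the number of its elements in that block, less $2$ if the edge is in $J(B)$. So for close transversals, $d$ is the difference of the total charges, where the charge of $x$ is
\[ \delta_x(t_x)+t_x-\deg_{J(B)}x\ \ge\ \delta_x(\deg_{J(B)}x). \]

Take $B$ from Theorem \ref{thm: main} and put $J:=J(B)$. Suppose that $J'$ violates the assertion. We may assume $\deg_{J'}x\le\max L_x$ for all $x$, since deleting an edge at a vertex of larger degree does not increase the sum. At each end $x$ of an edge of $J\sd J'$, change $B$ so that every edge of $J'$ at $x$ is chosen in exactly one class and the remaining classes are idle. The new transversal $B'$ has $J(B')=J'$. These vertices now have charge $\delta_x(\deg_{J'}x)$, and all other charges are unchanged. Hence $d(B',B)<0$, contrary to the choice of $B$.
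\end{proof}

The transversals in Theorem \ref{thm: main} are the bases of a partition matroid, and our proof depends on this. In particular it does not give the theorem of Aharoni and Berger \cite{AB}.

\begin{question}
Does Theorem \ref{thm: main} remain true if the transversals are replaced by the bases of an arbitrary finitary matroid on $E$?
\end{question}

\end{document}
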